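\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fg}{{\mathfrak g}}
\newcommand{\Fh}{{\mathfrak h}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Sn}{{\mathcal S}}
\newcommand{\ev}{{\bar 0}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem \ref{TMain}}
\newtheorem*{thmB}{Theorem \ref{TSuper}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\begin{document}

\title[Self-dual VOAs of class $\Sn^4$]{The sixteen self-dual vertex operator algebras of class $\Sn^4$ with minimal conformal weight one}
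\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B69}
\keywords{Vertex operator algebra, Casimir element, Deligne's exceptional series, Lie superalgebra}

\begin{abstract}
We classify the simple self-dual vertex operator algebras of class $\Sn^4$ with minimal conformal weight one, with no assumption of $C_2$-cofiniteness and no restriction on the central charge.
They are the sixteen simple affine vertex operator algebras of Deligne's exceptional series at the levels $1$ and $-h^\vee/6-1$, and we determine the exact class of each.
We extend the classification to vertex operator superalgebras.
We also show that self-duality cannot be dropped: without it, all but countably many central charges occur.
\end{abstract}
\maketitle

\section*{Introduction}

Following Matsuo \cite{Ma}, a vertex operator algebra (VOA) $V$ is called of class $\Sn^n$ if every vector of degree at most $n$ fixed by $\Aut V$ lies in the subVOA $V_\omega$ generated by the conformal vector.
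When $V^1\neq0$, the first strong condition is $n=4$.
It forces the fourth Casimir element $\kappa_4$ of the Lie algebra $V^1$ to lie in $V_\omega$, and it leads to Deligne's exceptional series \cite{De}
\[
A_1,\ A_2,\ G_2,\ D_4,\ F_4,\ E_6,\ E_7,\ E_8.
\]

Tuite \cite{T1,T2} proved that a simple self-dual VOA with $\kappa_4\in V_\omega$ is an affine VOA of this series at level $1$, provided that the central charge $c$ is positive and rational and the levels are integers.
Maruoka, Matsuo and Shimakura \cite[Theorem 5.7]{MMS} proved that these eight are exactly the simple self-dual VOAs of class $\Sn^4$ with minimal conformal weight one that are $C_2$-cofinite and satisfy $c\notin\{0,-22/5,\dim V^1\}$.
They expected the one of type $E_6$ to be of class $\Sn^5$ \cite[Note 5.6]{MMS}.

Tuite also noticed in \cite{T2} that the relation between $c$ and $\dim V^1$ has a second, negative root.
This root is the central charge at level $-h^\vee/6-1$.
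The affine VOAs of Deligne's series at that level are not $C_2$-cofinite.
They were studied in \cite{BLL,AM}, and a null vector of degree four is known to give a second order modular differential equation for their characters \cite{AK,BR}.

\medskip

In this article, we remove the finiteness assumption and all the conditions on $c$.
We write $L_\Fg(k,0)$ for the simple affine VOA of level $k$.

\begin{thmA}
Let $V$ be a simple self-dual VOA with minimal conformal weight one.
Then the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $V$ is of class $\Sn^4$;
\item $\kappa_4\in V_\omega$;
\item $V\cong L_\Fg(k,0)$, where $\Fg$ is of type $A_1,A_2,G_2,D_4,F_4,E_6,E_7$ or $E_8$, and $k=1$ or $k=-h^\vee/6-1$;
\item $V$ is of class $\Sn^5$.
\end{enumerate}
Moreover, $V$ is of class $\Sn^6$ if and only if $V\cong L_\Fg(1,0)$ with $\Fg$ of type $A_1$ or $E_8$.
\end{thmA}

In particular, the expectation on $E_6$ is correct.
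The equivalence of (1) and (2) also answers, for lowest primary weight one, the question in \cite{TV} of whether the condition on the Casimir element implies the condition on the automorphism group.

The proof applies the positive modes of $V^1$ to a single relation of degree four, and it uses neither characters nor modular invariance.
It works equally well when $V^1$ is a Lie superalgebra, and we carry it out in that generality.

\begin{thmB}
Let $V$ be a simple self-dual vertex operator superalgebra with minimal conformal weight one.
Then $\kappa_4\in V_\omega$ if and only if $V\cong L_\Fg(k,0)$, where $\Fg$ belongs to Deligne's series or is one of
\[
\mathfrak{osp}(1|2),\quad G(3),\quad F(4),\quad \mathfrak{osp}(2n+8|2n),\quad \mathfrak{psl}(n|n)\qquad(n\ge1),
\]
and $k=1$ or $k=-h/6-1$, with $h$ as in Table $\ref{TList}$.
\end{thmB}

Apart from $A_1$ and $\mathfrak{psl}(1|1)$, the same Lie superalgebras were found in \cite{AKMPP} as those whose minimal $W$-algebra is trivial at level $-h^\vee/6-1$.
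Among the superalgebras above with non-zero odd part, only the symplectic fermions are of class $\Sn^4$ under $\Aut V$ (Corollary \ref{CSuper}).

It is natural to ask whether the list of sixteen remains complete without self-duality.
It does if the fixed points are taken under a reductive group (Corollary \ref{CRed}), but not in general.
There are simple VOAs of class $\Sn^4$ with minimal conformal weight one for all but countably many central charges, and there are infinitely many $C_2$-cofinite ones (Theorem \ref{TNon}).
We do not classify these non-self-dual VOAs.

\medskip

The article is organized as follows.
In \S1, we fix notation.
In \S2, we compute the action of the affine modes on the Casimir elements.
In \S3, we translate the condition $\kappa_4\in V_\omega$ into two trace formulae.
In \S4, we solve these formulae and prove Theorem \ref{TSuper}.
In \S5, we determine the fixed points in low degrees and prove Theorem \ref{TMain}.
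In \S6, we discuss VOAs which are not self-dual.
Appendix A treats the sixth Casimir element.

\section{Preliminary}

We work over $\C$.
A vertex operator superalgebra (VOSA) $V=\bigoplus_{i\in\frac12\Z}V^i$ has finite dimensional homogeneous subspaces, and we impose no relation between parity and degree.
A VOA is a purely even VOSA graded by $\Z$.
We write $\1$ for the vacuum vector, $\omega$ for the conformal vector, $L(m)$ for its modes and $c$ for the central charge.
Automorphisms are even and fix $\omega$.

The {\it minimal conformal weight} of $V$ is the least $i$ such that $V^i\ne V_\omega^i$.
Thus it is one if and only if
\[
V=\C\1\oplus\bigoplus_{i\ge1}V^i\quad\text{and}\quad V^1\neq0.
\]
We assume this throughout.
For $a\in V^1$ we put $a(m)=a_{(m)}$.
Skew symmetry gives $a(0)\omega=0$, so $\exp a(0)$ is an automorphism if $a$ is even.

By \cite{Wa}, the graded dimension of $V_\omega$ is
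\begin{equation}\label{Eq:Vir}
\prod_{i\ge2}(1-q^i)^{-1}=1+q^2+q^3+2q^4+2q^5+4q^6+\cdots
\end{equation}
unless $c=1-6(r-s)^2/rs$ with coprime $r,s\ge2$.
It agrees with \eqref{Eq:Vir} up to degree $5$ whenever $c\ne0,-22/5$.

We call $V$ {\it self-dual} if it has a non-degenerate even invariant bilinear form in the sense of \cite{FHL}, with the usual signs.
A simple VOA with $V^0=\C\1$ is self-dual if and only if $L(1)V^1=0$ \cite{Li}.

Let $V$ be self-dual.
Then $L(1)V^1=0$, subspaces of distinct degrees are orthogonal, and the adjoint of $a(m)$ is $a(-m)$ up to sign.
The space $\Fg=V^1$ is a Lie superalgebra with $[a,b]=a(0)b$.
The formula $(a|b)\1=a(1)b$ defines a non-degenerate even supersymmetric invariant form on $\Fg$, and
\begin{equation}\label{Eq:Com}
[a(m),b(n)]=[a,b](m+n)+m(a|b)\delta_{m+n,0},\qquad [a(m),L(n)]=m\,a(m+n).
\end{equation}

Conversely, let $\Fg$ be a Lie superalgebra with such a form $\phi$, whose Casimir operator acts on $\Fg$ as a scalar $2h$.
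For $k\ne0,-h$, let $V_\Fg(k,0)$ be the universal affine VOSA with $(\cdot|\cdot)=k\phi$ and the Sugawara conformal vector.
Its simple quotient $L_\Fg(k,0)$ is self-dual, and its subspace of degree one is $\Fg$.

To avoid signs, we extend scalars to a Grassmann algebra $\Lambda$ on infinitely many generators, and call an even element of $\Lambda\otimes\Fg$ a {\it point} of $\Fg$.
The points form an ordinary Lie algebra over $\Lambda_\ev$; in particular $[a,a]=0$.
A polynomial identity holds for all points if and only if its polarization holds on $\Fg$ with the usual signs.
We write $\STr$ for the supertrace on $\Fg$.
A reader interested only in VOAs may read ``element'' for ``point'' and ``trace'' for ``supertrace''.

\section{VOAs of class $\Sn^n$ and the Casimir elements}

\begin{defn}[\cite{Ma,MMS}]
Let $H$ be a subgroup of $\Aut V$.
We say that $V$ is {\it of class $\Sn^n$ under $H$} if $(V^H)^i=V_\omega^i$ for all $i\le n$.
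We omit ``under $H$'' when $H=\Aut V$.
\end{defn}

In this section and the next, $V$ is a self-dual VOSA and $\Fg=V^1$.
Choose homogeneous bases $\{x^j\}$ and $\{x_j\}$ of $\Fg$ with $(x_i|x^j)=\delta_{ij}$.
The tensor $\sum_jx^j\otimes x_j$ is supersymmetric and $\Fg$-invariant, and
\[
\sum_j(a|x^j)x_j=a=\sum_jx^j(x_j|a),\qquad \sum_j(Ax^j|x_j)=\STr A
\]
for every point $a$ and every even operator $A$.
The {\it Casimir elements} are
\[
\kappa_i=\sum_jx^j(1-i)x_j\in V^i .
\]
They are fixed by $\Aut V$, so $\kappa_n\in V_\omega$ if $V$ is of class $\Sn^n$.
As in \cite{Ma,T1}, \eqref{Eq:Com} gives
\begin{equation}\label{Eq:Lk}
L(m)\kappa_i=(i-1)\kappa_{i-m}\qquad(1\le m\le i).
\end{equation}

For a point $a$, we set
\[
\beta_n(a)=\sum_j[a,x^j](n)x_j,\qquad \Omega a=\beta_0(a).
\]

\begin{lem}\label{Lak}
Let $a$ and $b$ be points of $\Fg$.
\begin{enumerate}[{\rm (1)}]
\item $(\Omega a|b)=\STr\ad(b)\ad(a)$, $\ \beta_{-1}(a)=\frac12(\Omega a)(-2)\1$, and $\beta_n(a)=0$ for $n\ge1$.
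\item For $m\ge1$ and $i\ge2$,
\[
a(m)\kappa_i=\beta_{m+1-i}(a)+m\,\delta_{m,i-1}\,a+\delta_{m,1}\,a(1-i)\1 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
By invariance, $(\Omega a|b)=\sum_j([b,[a,x^j]]|x_j)$, which is the stated supertrace.
The tensor $\sum_j[a,x^j]\otimes x_j$ is super-antisymmetric.
Hence $\beta_1(a)=0$, and
\[
2\beta_{-1}(a)=\sum_j\bigl[[a,x^j](-1),x_j(-1)\bigr]\1=(\Omega a)(-2)\1 .
\]
For $n\ge2$, $\beta_n(a)$ has negative degree.
For (2), move $a(m)$ to the right in $a(m)x^j(1-i)x_j$ by \eqref{Eq:Com}, and use $a(m)x_j=\delta_{m,1}(a|x_j)\1$.
\end{proof}

The space $V_\omega^4$ is spanned by $L(-2)^2\1$ and $L(-4)\1$ for every $c$.
For $\xi,\eta\in\C$, we therefore consider
\[
R=\kappa_4-\xi L(-2)^2\1-\eta L(-4)\1 .
\]

\begin{lem}\label{LR}
For every point $a$, we have $a(m)R=0$ for $m\ge4$, and
\begin{align}
a(3)R&=(\Omega+3-3\xi-3\eta)a,\label{Eq:R3}\\
a(2)R&=\tfrac12\bigl((\Omega-4\eta)a\bigr)(-2)\1,\label{Eq:R2}\\
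a(1)R&=\beta_{-2}(a)-2\xi L(-2)a+(1+\xi-\eta)\,a(-3)\1,\label{Eq:R1}\\
a(1)^4R&=\bigl(\STr\ad(a)^4-6\xi(a|a)^2\bigr)\1.\label{Eq:R4}
\end{align}
\end{lem}
\begin{proof}
For $m\ge1$, \eqref{Eq:Com} gives $a(m)L(-4)\1=m\,a(m-4)\1$ and
\[
a(m)L(-2)^2\1=2m\,L(-2)a(m-2)\1+m(m-2)\,a(m-4)\1 .
\]
Together with Lemma \ref{Lak}, this proves everything except \eqref{Eq:R4}.

Apply $a(1)$ to \eqref{Eq:R1}.
Since $[a,a]=0$, we obtain
\[
a(1)^2R=\sum_j[a,[a,x^j]](-1)x_j-2\xi\bigl(a(-1)a+(a|a)\omega\bigr).
\]
For homogeneous $u,w\in\Lambda\otimes\Fg$, we have
\[
a(1)^2u(-1)w=\bigl(([a,[a,u]]|w)+2(a|u)(a|w)\bigr)\1 .
\]
Since $(a|[a,[a,x^j]])=0$, the operator $a(1)^2$ sends the sum over $j$ to $\STr\ad(a)^4\,\1$.
It sends $a(-1)a$ to $2(a|a)^2\1$ and $\omega$ to $(a|a)\1$.
This proves \eqref{Eq:R4}.
\end{proof}

\section{Trace formulae for the Lie superalgebra}

For $\mu\in\C$, we consider the following identities for points $a$ of $\Fg$:
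\begin{equation}\label{Eq:T}
\STr\ad(a)^2=2\mu\,(a|a),\qquad \STr\ad(a)^4=(\mu+6)\,(a|a)^2 .
\end{equation}
By Lemma \ref{Lak} (1), the first one is equivalent to $\Omega=2\mu$.
For VOAs with $c\ne0,-22/5$, part (1) of the next proposition follows from \cite{T1} and \cite[\S3]{MMS}.
The argument here needs no condition on $c$, and it can be reversed.

\begin{prop}\label{PT}
\begin{enumerate}[{\rm (1)}]
\item If $\kappa_4\in V_\omega$, then \eqref{Eq:T} holds for some $\mu\ne-6$, and
\begin{equation}\label{Eq:k24}
c=\frac{10\mu-12}{\mu+6},\quad \kappa_2=2(\mu+1)\omega,\quad
\kappa_4=\Bigl(1+\frac\mu6\Bigr)L(-2)^2\1+\frac\mu2L(-4)\1 .
\end{equation}
\item If $V$ is generated by $\Fg$ and \eqref{Eq:T} holds for some $\mu$, then $\kappa_4\in V_\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose $\xi$ and $\eta$ with $R=0$, and put $\mu=2\eta$.
The map $b\mapsto b(-2)\1$ is injective on $\Fg$, since $L(1)b(-2)\1=2b$.
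Hence \eqref{Eq:R2} gives $\Omega=2\mu$.
Then \eqref{Eq:R3} gives $\xi=1+\mu/6$, and \eqref{Eq:R4} gives the second identity in \eqref{Eq:T}.

By \eqref{Eq:Lk}, the relation $L(2)R=0$ reads
\[
3\kappa_2=\bigl((c+8)\xi+6\eta\bigr)\omega .
\]
We have $a(1)\omega=a$, and $a(1)\kappa_2=2(\mu+1)a$ by Lemma \ref{Lak} (2).
Thus $\kappa_2=2(\mu+1)\omega$ and
\[
(c+8)(\mu+6)=18(\mu+2).
\]
This excludes $\mu=-6$ and determines $c$.

(2) Take $\xi=1+\mu/6$ and $\eta=\mu/2$.
By Lemma \ref{LR}, $R$ is annihilated by $a(m)$ for $m\ge2$ and by $a(1)^4$.
The modes $a(m)$ with $m\ge2$ span an ideal of the Lie superalgebra of positive modes.
So they annihilate the whole module which $R$ generates over the positive modes.
Consequently $a_1(1)a_2(1)a_3(1)a_4(1)R$ is symmetric in the points $a_1,\dots,a_4$, and it vanishes by polarization.

We have shown that $a_1(m_1)\cdots a_r(m_r)R=0$ whenever $m_i\ge1$ and $\sum m_i=4$.
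Since $V$ is generated by $\Fg$, this means that $R$ is orthogonal to $V^4$.
Hence $R=0$.
\end{proof}

The following lemma replaces the representation theory of integrable modules used in \cite{MMS}.
It is an algebraic form of the indicial equation in \cite{T2,TV}, where a modular differential equation is used to show that $V^1$ generates $V$.

\begin{lem}\label{LSing}
Assume that $\kappa_4\in V_\omega$ and $\mu\ne-1$.
Let $v\in V^n$ be a non-zero vector with $a(m)v=0$ for all $a\in\Fg$ and $m\ge1$.
Then $n=0$ or $n=\mu/(\mu+6)$.
\end{lem}
\begin{proof}
Let $o(u)$ be the degree preserving mode of a vector $u$, and write $x(z)=Y(x,z)$.
The fields of $\kappa_2$ and $\kappa_4$ are
\[
\sum_j:\!x^j(z)x_j(z)\!:\quad\text{and}\quad\sum_j:\!\bigl(\tfrac12\partial^2x^j(z)\bigr)x_j(z)\!:\,.
\]
In $o(\kappa_2)v$ and $o(\kappa_4)v$, only the product of the two zero modes contributes, and the coefficient of $x^j(0)$ in $\frac12\partial^2x^j(z)$ is $z^{-3}$.
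Hence
\[
o(\kappa_4)v=o(\kappa_2)v=2(\mu+1)n\,v .
\]
Since $\omega=\kappa_2/(2\mu+2)$, we also have $L(m)v=0$ for $m\ge1$.
Therefore $o(L(-2)^2\1)v=(n^2+2n)v$ and $o(L(-4)\1)v=3nv$.
Now \eqref{Eq:k24} gives
\[
2(\mu+1)n=\Bigl(1+\frac\mu6\Bigr)(n^2+2n)+\frac{3\mu}{2}n,
\]
that is, $n\bigl((\mu+6)n-\mu\bigr)=0$.
\end{proof}

\section{Constraints on the Lie superalgebra and the level}

In this section, we solve \eqref{Eq:T} and deduce the structure of $V$.
Let $\Fg\ne0$ be a finite dimensional Lie superalgebra with a non-degenerate even supersymmetric invariant form $(\cdot|\cdot)$.
Note that $\mathfrak{psl}(1|1)$ is the abelian Lie superalgebra of dimension $0|2$.

\begin{lem}\label{LSimple}
If \eqref{Eq:T} holds with $\mu\ne-6$, then either $\Fg\cong\mathfrak{psl}(1|1)$, or $\Fg$ is simple and $\Fg_\ev$ is reductive.
\end{lem}
\begin{proof}
Suppose that $I$ is a non-zero proper graded ideal.
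Then so is $I^\perp$, and $[I,I^\perp]=0$.
Let $u$, $v$ and $w$ be points of $I$, $I^\perp$ and $\Fg$, respectively.
A product of adjoint operators containing both $\ad(u)$ and $\ad(v)$ is zero: the first of the two to act maps $\Fg$ into an ideal which the other annihilates.
Put $a=su+tv+w$ in the second identity of \eqref{Eq:T} and compare the coefficients of $st$.
We obtain
\[
8(\mu+6)(u|w)(v|w)=0 .
\]
In a free supercommutative algebra, the product of two non-zero homogeneous linear elements vanishes only if they are odd and proportional.
Hence $I=I^\perp$ is an odd line, and $\Fg\cong\mathfrak{psl}(1|1)$.

If there is no such ideal, then $\Fg$ is simple or one-dimensional.
In the latter case $\Fg$ is even and abelian, which contradicts \eqref{Eq:T}.

Finally, suppose that $u\in\Fg_\ev$ acts as zero on all composition factors of the $\Fg_\ev$-module $\Fg$.
Then $\STr\ad(a+u)^4=\STr\ad(a)^4$ for $a\in\Fg_\ev$, and so $(a+u|a+u)^2=(a|a)^2$.
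The terms cubic in $a$ give $(a|a)(a|u)=0$, whence $u=0$.
Thus $\Fg_\ev$ has a faithful completely reducible module, and it is reductive.
\end{proof}

By Kac's classification \cite{Kac} (see also \cite[\S2]{AKMPP}), the simple Lie superalgebras with reductive even part and a non-degenerate even invariant form are the simple Lie algebras, $\mathfrak{sl}(m|n)$ with $m>n\ge1$, $\mathfrak{psl}(n|n)$ with $n\ge2$, $\mathfrak{osp}(m|2n)$ with $m,n\ge1$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$.
On each of them, the form is unique up to a scalar.

\renewcommand{\arraystretch}{1.3}
\begin{table}[ht]
\caption{The number $h$, the level $k^*=-h/6-1$, and the central charges $c_1$ and $c^*$ at the levels $1$ and $k^*$}\label{TList}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\Fg$&$A_1$&$A_2$&$G_2$&$D_4$&$F_4$&$E_6$&$E_7$&$E_8$\\\hline
$h$&$2$&$3$&$4$&$6$&$9$&$12$&$18$&$30$\\\hline
$k^*$&$-\frac43$&$-\frac32$&$-\frac53$&$-2$&$-\frac52$&$-3$&$-4$&$-6$\\\hline
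$c_1$&$1$&$2$&$\frac{14}5$&$4$&$\frac{26}5$&$6$&$7$&$8$\\\hline
$c^*$&$-6$&$-8$&$-10$&$-14$&$-20$&$-26$&$-38$&$-62$\\\hline
\end{tabular}

\medskip

\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Fg$&$\mathfrak{osp}(1|2)$&$G(3)$&$F(4)$&$\mathfrak{osp}(2n+8|2n)$&$\mathfrak{psl}(n|n)$\\\hline
$h$&$\frac32$&$2$&$3$&$6$&$0$\\\hline
$k^*$&$-\frac54$&$-\frac43$&$-\frac32$&$-2$&$-1$\\\hline
$c_1$&$\frac25$&$1$&$2$&$4$&$-2$\\\hline
$c^*$&$-5$&$-6$&$-8$&$-14$&$-2$\\\hline
\end{tabular}
\end{table}

For $\Fg$ in Table \ref{TList}, we define the form $\phi$ by $\STr\ad(a)\ad(b)=2h\,\phi(a,b)$ if $h\ne0$.
On $\mathfrak{psl}(n|n)$, we let $\phi$ be the supertrace form of the natural module.
Levels always refer to $\phi$.
For Lie algebras, $h=h^\vee$ and $\phi$ is the usual normalized form.
The quartic identity for the exceptional Lie algebras, which appears in the next proof, is due to Okubo \cite{Ok}.

\begin{prop}\label{PList}
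The identities \eqref{Eq:T} hold for some $\mu\ne-6$ if and only if, up to isomorphism, $\Fg$ is in Table $\ref{TList}$ and $(\cdot|\cdot)=k\phi$ with $k=1$ or $k=-h/6-1$.
In this case $\mu=h/k$.
\end{prop}
\begin{proof}
On $\mathfrak{psl}(1|1)$, all non-degenerate forms are equivalent and $(a|a)^2=0$ for every point $a$.
So \eqref{Eq:T} holds exactly for $\mu=0$.
By Lemma \ref{LSimple}, we may now assume that $\Fg$ is in Kac's list above.
Let $\Fh$ be a Cartan subalgebra of $\Fg_\ev$; it is its own centralizer in $\Fg$.

An invariant polynomial $P$ on $\Fg$ which vanishes on $\Fh$ is zero.
Indeed, write $a=t+\sum_\gamma y_\gamma e_\gamma$, where $t\in\Fh$ and the $e_\gamma$ are root vectors.
If $P\ne0$, let $P_r$ be its non-zero component of lowest degree $r\ge1$ in the $y_\gamma$.
The terms of degree $r-1$ in the equation $e_\gamma P=0$ give $\gamma(t)\,\partial P_r/\partial y_\gamma=0$ for every $\gamma$, a contradiction.

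Hence it suffices to check \eqref{Eq:T} on $\Fh$, where $\STr\ad(a)^r$ becomes
\[
t_r=\sum_{\gamma\ \mathrm{even}}\gamma^r-\sum_{\gamma\ \mathrm{odd}}\gamma^r ,
\]
the sums being over the roots with multiplicity.
We write $\phi$ also for the quadratic form $\phi(t,t)$.
We claim that $t_4$ is a multiple of the square of the invariant form only for $\Fg$ in Table \ref{TList}, and that for these
\begin{equation}\label{Eq:phi}
t_2=2h\,\phi,\qquad t_4=(h+6)\,\phi^2 .
\end{equation}
In Cases 1 and 2, $p_r$ denotes the supertrace of the $r$-th power on the natural module, so the invariant form is a multiple of $p_2$.

\medskip
\paragraph{Case 1: $\mathfrak{sl}(m|n)$ with $m>n\ge0$, $m\ge2$, and $\mathfrak{psl}(n|n)$.}
With $N=m-n$, we have
\[
t_2=2Np_2,\qquad t_4=2Np_4+6p_2^2 .
\]
If $N=0$, this is \eqref{Eq:phi} with $\phi=p_2$.
Otherwise we need $p_4\in\C p_2^2$.
For $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$, we have $p_4=p_2^2/2$, and \eqref{Eq:phi} follows with $\phi=p_2$.
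On $\mathfrak{sl}_4$, the ratio $p_4/p_2^2$ is $1/2$ at $\mathrm{diag}(1,-1,0,0)$ and $1/4$ at $\mathrm{diag}(1,1,-1,-1)$.
On $\mathrm{diag}(x,y\,|\,x+y)\in\mathfrak{sl}(2|1)$, we have $p_2=-2xy$ and $p_4=-2xy(2x^2+3xy+2y^2)$.
Every remaining algebra contains one of these two, so it is excluded.

\medskip
\paragraph{Case 2: $\mathfrak{osp}(m|2n)$ with $m,n\ge0$.}
With $N=m-2n$, we have
\[
t_2=(N-2)p_2,\qquad t_4=(N-8)p_4+3p_2^2,
\]
where $p_r=2\sum_i\varepsilon_i^r-2\sum_j\delta_j^r$ for even $r$.
If $N=8$, this is \eqref{Eq:phi} with $\phi=p_2/2$.
Otherwise we need $p_4\in\C p_2^2$, which holds only in rank one.
This leaves $A_1$ and $\mathfrak{osp}(1|2)$.
For the latter, $t_2=6\delta^2$ and $t_4=30\delta^4$, which is \eqref{Eq:phi} with $\phi=2\delta^2$.

\medskip
\paragraph{Case 3: $G_2,F_4,E_6,E_7,E_8$.}
Every quartic invariant of the Weyl group is a multiple of $\phi^2$.
At the coroot of the highest root, $\phi=2$ and $t_2=4h$.
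There, two roots take the values $\pm2$, and the others take values in $\{0,\pm1\}$.
Hence $t_4=4h+24$ at this point, which proves \eqref{Eq:phi}.

\medskip
\paragraph{Case 4: $D(2,1;\alpha)$, $F(4)$ and $G(3)$.}
For $D(2,1;\alpha)$, the even roots are $\pm2\varepsilon_i$ and the odd roots are $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$.
Hence $t_4$ is $24$ times the product of the four linear forms $\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$, which is not a square.

Put $S=\varepsilon_1^2+\varepsilon_2^2+\varepsilon_3^2$.
For $F(4)$, the even roots are $\pm\delta$, $\pm\varepsilon_i$, $\pm\varepsilon_i\pm\varepsilon_j$, and the odd roots are $\frac12(\pm\delta\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3)$.
This gives
\[
t_2=2(3S-\delta^2),\qquad t_4=(3S-\delta^2)^2 .
\]
For $G(3)$, we have $\sum\varepsilon_i=0$, the even roots are $\pm2\delta$, $\pm\varepsilon_i$, $\varepsilon_i-\varepsilon_j$, and the odd roots are $\pm\delta$, $\pm\delta\pm\varepsilon_i$.
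Using $\sum\varepsilon_i^4=S^2/2$, we find
\[
t_2=2(2S-3\delta^2),\qquad t_4=2(2S-3\delta^2)^2 .
\]
These are \eqref{Eq:phi} with $h=3$ and $h=2$, respectively, and the claim is proved.

\medskip

Now let $(\cdot|\cdot)=k\phi$.
By \eqref{Eq:phi}, the identities \eqref{Eq:T} say that $\mu=h/k$ and $h+6=hk+6k^2$.
The last equation is
\[
(k-1)(6k+h+6)=0 .
\]
The corresponding values $\mu=h$ and $\mu=-6h/(h+6)$ differ from $-6$.
\end{proof}

\begin{thm}\label{TSuper}
Let $V$ be a simple self-dual VOSA with minimal conformal weight one.
Then $\kappa_4\in V_\omega$ if and only if $V\cong L_\Fg(k,0)$, where $\Fg$ is in Table $\ref{TList}$ and $k=1$ or $k=-h/6-1$.
\end{thm}
\begin{proof}
The listed levels are different from $0$ and $-h$.
So the ``if'' part follows from Propositions \ref{PList} and \ref{PT} (2).

Assume that $\kappa_4\in V_\omega$.
By Propositions \ref{PT} (1) and \ref{PList}, $\Fg=V^1$ and $k$ are as stated, and $\mu$ is $h$ or $-6h/(h+6)$.
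Since $h\ge0$ and $h\ne6/5$, we have $\mu\ne-1$.
Thus $\omega$ is the Sugawara vector by \eqref{Eq:k24}.
Moreover, $\mu/(\mu+6)$ is $h/(h+6)$ or $-h/6$, and so it is less than $1$.

Let $U$ be the subalgebra generated by $\Fg$.
Its orthogonal complement $U^\perp$ is graded, is stable under all $a(m)$, and lies in $\bigoplus_{i\ge1}V^i$.
A non-zero vector of lowest degree in $U^\perp$ would be annihilated by all positive modes, contrary to Lemma \ref{LSing}.
Hence $U^\perp=0$ and $V=U$.
Therefore $V$ is the simple quotient of $V_\Fg(k,0)$.
\end{proof}

\begin{note}
The central charges in Table \ref{TList} are computed from \eqref{Eq:k24}.
They distinguish the two levels except for $\mathfrak{psl}(n|n)$.
In that case, exchanging the even and odd parts of the natural module changes the sign of $\phi$, so the levels $1$ and $-1$ give isomorphic VOSAs.
\end{note}

\section{Classification of VOAs of class $\Sn^4$ with minimal conformal weight one}

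In this section, we show that the sixteen VOAs in Theorem \ref{TSuper} are of class $\Sn^5$.
Rather than computing characters case by case, we count the invariants in the universal affine VOA and use the relation $R=0$.

\begin{lem}\label{LInv}
Let $\Fg$ be in Deligne's series and let $G=\Aut\Fg$.
Then $\dim(S^r\Fg)^G=1,0,1,0,1,0$ for $r=0,\dots,5$, and $\dim(\Fg\otimes S^r\Fg)^G=0,1,0,1$ for $r=0,\dots,3$.
\end{lem}
\begin{proof}
Let $G^\circ$ be the inner automorphism group.
By Chevalley's theorem, $S(\Fg)^{G^\circ}$ is a polynomial ring on homogeneous generators $P_1=\phi,P_2,\dots$, and it restricts isomorphically to the Weyl group invariants on $\Fh$.
By Kostant's theorem \cite{Ko}, $(\Fg\otimes S(\Fg))^{G^\circ}$ is free over this ring, with the differentials $dP_i$ as a basis.

The group $G$ contains an automorphism acting as $-1$ on $\Fh$.
It multiplies $P_i$ and $dP_i$ by $(-1)^{\deg P_i}$.
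Hence there are no $G$-invariants of odd total degree.

Except for $D_4$, no $P_i$ has degree $4$.
So the invariants of total degree $2$ and $4$ are spanned by $\phi$, $d\phi$, $\phi^2$ and $\phi\,d\phi$.
For $D_4$, we have in addition $X$ and $dX$, where $X$ is a $G$-stable complement of $\C\phi^2$ in $(S^4\Fg)^{G^\circ}$.
The automorphism group of the root system $D_4$ is the Weyl group of $F_4$, whose quartic invariants are the multiples of $\phi^2$.
Thus $X^G=0$ and $(dX)^G=0$.
\end{proof}

\begin{prop}\label{PS5}
Let $\Fg$ be in Deligne's series and let $k=1$ or $k=-h^\vee/6-1$.
Then $L_\Fg(k,0)$ is of class $\Sn^5$ under the reductive group $G=\Aut\Fg$.
\end{prop}
\begin{proof}
Set $\widetilde V=V_\Fg(k,0)$ and $V=L_\Fg(k,0)$.
As a graded $G$-module, $\widetilde V$ is isomorphic to $S(\bigoplus_{n\ge1}\Fg\,t^{-n})$.
Its subspace of degree $n$ is a sum of tensor products of symmetric powers of $\Fg$, indexed by the partitions of $n$.
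By Lemma \ref{LInv}, the partitions of $1\le n\le5$ which contribute invariants are
\[
(1^2);\qquad(2,1);\qquad(3,1),\ (2^2),\ (1^4);\qquad(4,1),\ (3,2),\ (2,1^3),
\]
and each contributes one dimension.
Hence $\widetilde V^G$ has dimensions $1,0,1,1,3,3$ in degrees $0,\dots,5$.

Consider $R\in\widetilde V^G$ with $\xi=1+\mu/6$ and $\eta=\mu/2$, where $\mu=h^\vee/k$.
Since $\xi\ne0$, its leading term for the Poincar\'e--Birkhoff--Witt filtration is a non-zero multiple of the square of $\sum_jx^j(-1)x_j(-1)$.
It follows that $R\ne0$ and $L(-1)R\ne0$ in $\widetilde V$.
Both vectors vanish in $V$, by Theorem \ref{TSuper} and \eqref{Eq:k24}.

Since $G$ is reductive, $\widetilde V^G\to V^G$ is surjective.
So the dimensions of $V^G$ in degrees $0,\dots,5$ are at most $1,0,1,1,2,2$.
By Table \ref{TList}, $c\ne0,-22/5$, and therefore these are the dimensions of $V_\omega$.
\end{proof}

\begin{thm}\label{TMain}
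Let $V$ be a simple self-dual VOA with minimal conformal weight one.
Then the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $V$ is of class $\Sn^4$;
\item $\kappa_4\in V_\omega$;
\item $V\cong L_\Fg(k,0)$, where $\Fg$ is of type $A_1,A_2,G_2,D_4,F_4,E_6,E_7$ or $E_8$, and $k=1$ or $k=-h^\vee/6-1$;
\item $V$ is of class $\Sn^5$.
\end{enumerate}
Moreover, $V$ is of class $\Sn^6$ if and only if $V\cong L_\Fg(1,0)$ with $\Fg$ of type $A_1$ or $E_8$.
\end{thm}
\begin{proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are clear.
Theorem \ref{TSuper} gives (2)$\Rightarrow$(3), and Proposition \ref{PS5} gives (3)$\Rightarrow$(4).

If $V$ is of class $\Sn^6$, then (3) holds and $\kappa_6\in V_\omega$.
Proposition \ref{P6} in Appendix A gives $h^\vee/k\in\{2,30\}$, so $k=1$ and $\Fg$ is of type $A_1$ or $E_8$.
Conversely, these two VOAs are of class $\Sn^\infty$ and $\Sn^7$, respectively (\cite{BT}; see \cite[Proposition 5.1]{MMS}).
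\end{proof}

\begin{rem}
The VOA $L_{E_8}(1,0)$ is not of class $\Sn^8$ \cite[Example 2.6]{Ho}.
Hence the largest $n$ for which $V$ is of class $\Sn^n$ is now known for all sixteen VOAs, and it is $5$ for fourteen of them.
On the other hand, the count above shows that $L_\Fg(k,0)$ is of class $\Sn^3$ for every simple Lie algebra $\Fg$ and every $k\ne0,-h^\vee$.
So $4$ is the least degree for which the list is finite.
\end{rem}

\begin{cor}\label{CSuper}
A simple self-dual VOSA with minimal conformal weight one is of class $\Sn^4$ if and only if it is one of the sixteen VOAs in Theorem $\ref{TMain}$ or the symplectic fermion algebra $L_{\mathfrak{psl}(1|1)}(1,0)$.
\end{cor}
\begin{proof}
Let $V$ be of class $\Sn^4$.
Then $V\cong L_\Fg(k,0)$ as in Theorem \ref{TSuper}.
If $\Fg_\ev=0$, then $\Fg=\mathfrak{psl}(1|1)$.
Otherwise, the even part $V_\ev$ is a self-dual VOA whose subspace of degree one is $\Fg_\ev$.
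It is simple, because a proper ideal is orthogonal to $\1$ and hence to $V_\ev$.
Its fourth Casimir element is fixed by $\Aut V$, and so lies in $V_\omega$.
By Theorem \ref{TMain}, $\Fg_\ev$ is simple and $c$ occurs in the upper half of Table \ref{TList}.
In the lower half, only $\mathfrak{osp}(1|2)$ has a simple even part, and its central charges $2/5$ and $-5$ do not occur in the upper half.
Hence $\Fg=\Fg_\ev$.

It remains to see that the symplectic fermion algebra is of class $\Sn^4$; this is known (cf.\ \cite{Kau}).
Its character for $SL_2(\C)$ is $\prod_{n\ge1}(1+zq^n)(1+z^{-1}q^n)$.
By Jacobi's triple product identity, the multiplicity of the trivial module is \eqref{Eq:Vir}.
Since $c=-2$, the algebra is of class $\Sn^\infty$.
\end{proof}

\section{VOAs which are not self-dual}

Simplicity is clearly needed in any such classification.
Indeed, the square-zero extension of a universal Virasoro VOA by a Verma module of lowest weight one is of class $\Sn^\infty$, because rescaling the module is an automorphism.
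In this section, we examine the remaining hypothesis.

\begin{cor}\label{CRed}
A simple VOA with minimal conformal weight one is of class $\Sn^4$ under a group acting completely reducibly on $V^1$ if and only if it is one of the sixteen VOAs in Theorem $\ref{TMain}$.
\end{cor}
\begin{proof}
Let $H$ be such a group.
The map $L(1):V^1\to\C\1$ is $H$-equivariant, and $V^1$ has no trivial summand.
Hence $L(1)V^1=0$, and $V$ is self-dual.
The assertion follows from Theorem \ref{TMain} and Proposition \ref{PS5}.
\end{proof}

Non-reductive groups behave differently.
In both examples below, we shift a conformal vector (cf.\ \cite{DM}) so that $V^1$ becomes the two-dimensional non-abelian Lie algebra.
The first example is the lattice VOA containing the triplet algebra, with its familiar screening operator (cf.\ \cite{AdM}).

\begin{thm}\label{TNon}
\begin{enumerate}[{\rm (1)}]
\item For every integer $p\ge3$, there is a $C_2$-cofinite simple VOA of class $\Sn^{2p-2}$ with minimal conformal weight one and central charge $1-6(p-1)^2/p$.
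\item For all but countably many $c\in\C$, there is a simple VOA of class $\Sn^4$ with minimal conformal weight one and central charge $c$.
\end{enumerate}
The VOAs constructed below are not self-dual.
\end{thm}

\begin{proof}[Proof of {\rm (1)}]
Let $V=\bigoplus_{n\in\Z}M(1)\otimes e^{n\alpha}$ be the lattice vertex algebra with $\langle\alpha,\alpha\rangle=2p$.
It is simple and $C_2$-cofinite.
The conformal vector
\[
\omega=\frac1{4p}\alpha(-1)^2\1+\frac{p-1}{2p}\alpha(-2)\1
\]
has the stated central charge, and it gives $e^{n\alpha}$ the degree $pn^2-(p-1)n$.
Hence $V^0=\C\1$, and $V^1$ is spanned by $\alpha(-1)\1$ and $e^\alpha$.
Since $L(1)\alpha(-1)\1=-2(p-1)\1$, $V$ is not self-dual.

A vector fixed by $\Aut V$ is annihilated by $\alpha(0)$ and by $Q=e^\alpha_{(0)}$.
So it lies in the kernel of $Q:M(1)\to M(1)\otimes e^\alpha$.
This map commutes with the Virasoro algebra, and its image contains the highest weight vector $e^\alpha$, since $Q\alpha(-1)\1=-2p\,e^\alpha$.

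By the Kac determinant formula \cite{KR}, the contravariant form on the Verma module of lowest weight $1$ is non-degenerate at level $l$ unless
\[
\frac{(pr-s)^2-(p-1)^2}{4p}=1
\]
for some $r,s\ge1$ with $rs\le l$.
This equation says that $|pr-s|=p+1$, which forces $rs\ge2p-2$.
Hence the descendants of $e^\alpha$ span a space of dimension $\pi(l)$ at each level $l\le2p-3$, where $\pi$ is the partition function.
Therefore $Q$ is surjective in degrees $n\le2p-2$.
Its kernel in degree $n$ has dimension $\pi(n)-\pi(n-1)$, which is $\dim V_\omega^n$ by \eqref{Eq:Vir}.
\end{proof}

\begin{proof}[Proof of {\rm (2)}]
Let $V$ be the universal Bershadsky--Polyakov algebra of level $k\ne-3$, as presented in \cite[\S2]{Ar}.
It is freely generated by $J$, $G^+$, $G^-$ and a Virasoro vector $T$ of central charge $-(2k+3)(3k+1)/(k+3)$.
The vectors $J$ and $G^\pm$ are primary for $T$, of weights $1$ and $3/2$.
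The other $\lambda$-brackets are
\begin{gather*}
[J_\lambda J]=\frac{2k+3}3\lambda,\qquad[J_\lambda G^\pm]=\pm G^\pm,\qquad[G^\pm{}_\lambda G^\pm]=0,\\
[G^+{}_\lambda G^-]=\frac{(k+1)(2k+3)}2\lambda^2+3(k+1)J\lambda+3:\!JJ\!:+\frac{3(k+1)}2\partial J-(k+3)T .
\end{gather*}
This vertex algebra is simple if $k\notin\mathbb Q$ \cite{GK}.

We use the conformal vector $\omega=T+\frac12\partial J$, whose central charge is
\[
c(k)=-\frac{4(k+1)(2k+3)}{k+3}.
\]
The free generators $J,G^+,G^-,\omega$ then have degrees $1,1,2,2$.
So $V$ is a VOA with minimal conformal weight one.
It is not self-dual for $k\notin\mathbb Q$, because $L(1)J=-\frac13(2k+3)\1$.

A vector fixed by $\Aut V$ is annihilated by $J(0)$ and by $D=G^+(0)$.
Since $c(k)$ is a non-constant rational function, it suffices to show the following: for all but finitely many $k$, the kernel of $D$ on $\ker J(0)$ has dimensions at most $1,0,1,1,2$ in degrees $0,\dots,4$.

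Put $\epsilon=1/k$ and
\[
u=\epsilon J,\qquad e=\epsilon G^+,\qquad f=\epsilon^2G^-,\qquad\ell=\epsilon\omega .
\]
The structure constants of all $\lambda$-brackets of $u,e,f,\ell$ are rational in $\epsilon$ and vanish at $\epsilon=0$.
The derivation $D$ commutes with $\partial$, and
\[
Du=-e,\qquad De=D\ell=0,\qquad Df=3:\!uu\!:+(2+3\epsilon)\partial u-(1+3\epsilon)\ell .
\]
Hence, in the basis of ordered monomials, the matrix of $D$ in each degree is rational in $\epsilon$ and regular at $0$.
Its value at $0$ is the matrix of the derivation $D_0$ of the ring of differential polynomials in $u,e,f,\ell$ which commutes with $\partial$ and satisfies
\[
D_0u=-e,\qquad D_0e=D_0\ell=0,\qquad D_0f=w:=3u^2+2u'-\ell .
\]
For all but finitely many $\epsilon$, the rank of $D$ is at least that of $D_0$.
So it is enough to bound the kernel of $D_0$.

Let $F$ be a homogeneous differential polynomial of degree at most $4$ and of $J(0)$-charge $0$, with $D_0F=0$.
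Write $F=P+F_1$, where $P$ involves only $u$, $\ell$ and their derivatives, and every monomial of $F_1$ contains $f$ or $f'$.
Then
\[
D_0P=-\sum_ie^{(i)}\,\frac{\partial P}{\partial u^{(i)}} .
\]
We show that $F_1=0$; this is automatic in degrees at most $2$.

In degree $3$, $F_1=\gamma\,ef$.
Then $\partial P/\partial u=\gamma w$ and $\partial P/\partial u'=0$.
The equality of mixed partial derivatives gives $2\gamma=0$.

In degree $4$, $F_1=\gamma_0\,uef+\gamma_1\,e'f+\gamma_2\,ef'$.
The coefficient of $e^2f$ in $D_0F$ gives $\gamma_0=0$.
Then
\[
\frac{\partial P}{\partial u}=\gamma_2(6uu'+2u''-\ell'),\qquad\frac{\partial P}{\partial u'}=\gamma_1w,\qquad\frac{\partial P}{\partial u''}=0 .
\]
The mixed derivatives in $u,u''$ give $\gamma_2=0$, and those in $u,u'$ then give $\gamma_1=0$.

Thus $F=P$ and all $\partial P/\partial u^{(i)}$ vanish.
So $F$ is a differential polynomial in $\ell$, and these have dimensions $1,0,1,1,2$, as required.
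\end{proof}

\appendix
\section{The sixth Casimir element}

For level one, the following constraint is in \cite[Proposition 6]{T1}; see also \cite{Ho}.
We give a proof which covers both levels.

\begin{prop}\label{P6}
Let $V$ be one of the sixteen VOAs in Theorem $\ref{TMain}$ $(3)$, and let $\mu=h^\vee/k$.
If $\kappa_6\in V_\omega$, then $\mu=2$ or $\mu=30$.
\end{prop}
\begin{proof}
Write
\[
\kappa_6=A\,L(-2)^3\1+B\,L(-3)^2\1+C\,L(-4)L(-2)\1+E\,L(-6)\1,
\]
and let $0\ne a\in\Fg$.
By Lemma \ref{Lak}, and by \eqref{Eq:R1} with $R=0$,
\begin{gather*}
a(5)\kappa_6=(2\mu+5)a,\qquad a(4)\kappa_6=\mu\,a(-2)\1,\\
a(3)\kappa_6=\beta_{-2}(a)=\Bigl(2+\frac\mu3\Bigr)L(-2)a+\Bigl(\frac\mu3-2\Bigr)a(-3)\1 .
\end{gather*}
On the other hand, \eqref{Eq:Com} gives
\begin{gather*}
a(5)\kappa_6=(15A+10B+5C+5E)a,\qquad a(4)\kappa_6=4(B+E)\,a(-2)\1,\\
a(3)\kappa_6=(9A+3C)L(-2)a+3(E-A-C)\,a(-3)\1 .
\end{gather*}
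The operator $L(1)$ sends both $L(-2)a$ and $a(-3)\1$ to $3a(-2)\1$, while $L(2)$ sends them to $(4+c/2)a$ and $3a$.
Since $c\ne-2$, the two vectors are linearly independent.
We thus have four linear equations, whose unique solution is
\[
(A,B,C,E)=\frac1{180}\,(\mu+30,\ 7\mu+60,\ 17\mu+30,\ 38\mu-60).
\]

By \eqref{Eq:Lk}, $L(2)\kappa_6=5\kappa_4$.
Since $c\ne0,-22/5$, we may compare the coefficients of $L(-2)^2\1$, and we find
\[
\Bigl(24+\frac{3c}2\Bigr)A+6C=5\Bigl(1+\frac\mu6\Bigr).
\]
This simplifies to $c(\mu+30)=16\mu$.
Substituting $c=(10\mu-12)/(\mu+6)$, we obtain $(\mu-2)(\mu-30)=0$.
\end{proof}

\begin{thebibliography}{AKMPP}

\bibitem[AKMPP]{AKMPP} D. Adamovi\'c, V.G. Kac, P. M\"oseneder Frajria, P. Papi and O. Per\v se, Conformal embeddings of affine vertex algebras in minimal $W$-algebras I: structural results, {\it J. Algebra} {\bf 500} (2018), 117--152.

\bibitem[AdM]{AdM} D. Adamovi\'c and A. Milas, On the triplet vertex algebra $\mathcal W(p)$, {\it Adv. Math.} {\bf 217} (2008), 2664--2699.

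\bibitem[Ar]{Ar} T. Arakawa, Rationality of Bershadsky--Polyakov vertex algebras, {\it Comm. Math. Phys.} {\bf 323} (2013), 627--633.

\bibitem[AK]{AK} T. Arakawa and K. Kawasetsu, Quasi-lisse vertex algebras and modular linear differential equations, arXiv:1610.05865.

\bibitem[AM]{AM} T. Arakawa and A. Moreau, Joseph ideals and lisse minimal $W$-algebras, {\it J. Inst. Math. Jussieu} {\bf 17} (2018), 397--417.

\bibitem[BT]{BT} A. Baker and H. Tamanoi, Invariants for finite dimensional groups in vertex operator algebras associated to basic representations of affine algebras, in {\it Moonshine, the Monster, and related topics}, Contemp. Math. {\bf 193}, Amer. Math. Soc., 1996.

\bibitem[BL+]{BLL} C. Beem, M. Lemos, P. Liendo, W. Peelaers, L. Rastelli and B.C. van Rees, Infinite chiral symmetry in four dimensions, {\it Comm. Math. Phys.} {\bf 336} (2015), 1359--1433.

\bibitem[BR]{BR} C. Beem and L. Rastelli, Vertex operator algebras, Higgs branches, and modular differential equations, arXiv:1707.07679.

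\bibitem[De]{De} P. Deligne, La s\'erie exceptionnelle de groupes de Lie, {\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 322} (1996), 321--326.

\bibitem[DM]{DM} C. Dong and G. Mason, Shifted vertex operator algebras, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 141} (2006), 67--80.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, {\it Mem. Amer. Math. Soc.} {\bf 104} (1993), no. 494.

\bibitem[GK]{GK} M. Gorelik and V.G. Kac, On simplicity of vacuum modules, {\it Adv. Math.} {\bf 211} (2007), 621--677.

\bibitem[H\"o]{Ho} G. H\"ohn, Conformal designs based on vertex operator algebras, {\it Adv. Math.} {\bf 217} (2008), 2301--2335.

\bibitem[Kac]{Kac} V.G. Kac, Lie superalgebras, {\it Adv. Math.} {\bf 26} (1977), 8--96.

\bibitem[KR]{KR} V.G. Kac and A.K. Raina, {\it Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

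\bibitem[Kau]{Kau} H.G. Kausch, Symplectic fermions, {\it Nuclear Phys. B} {\bf 583} (2000), 513--541.

\bibitem[Ko]{Ko} B. Kostant, Lie group representations on polynomial rings, {\it Amer. J. Math.} {\bf 85} (1963), 327--404.

\bibitem[Li]{Li} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, {\it J. Pure Appl. Algebra} {\bf 96} (1994), 279--297.

\bibitem[MMS]{MMS} H. Maruoka, A. Matsuo and H. Shimakura, Classification of vertex operator algebras of class $\Sn^4$ with minimal conformal weight one, arXiv:1509.05529.

\bibitem[Ma]{Ma} A. Matsuo, Norton's trace formulae for the Griess algebra of a vertex operator algebra with larger symmetry, {\it Comm. Math. Phys.} {\bf 224} (2001), 565--591.

\bibitem[Ok]{Ok} S. Okubo, Quartic trace identity for exceptional Lie algebras, {\it J. Math. Phys.} {\bf 20} (1979), 586--593.

\bibitem[T1]{T1} M.P. Tuite, The Virasoro algebra and some exceptional Lie and finite groups, arXiv:math/0610322.

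\bibitem[T2]{T2} M.P. Tuite, Exceptional vertex operator algebras and the Virasoro algebra, arXiv:0811.4523.

\bibitem[TV]{TV} M.P. Tuite and H.D. Van, On exceptional vertex operator (super) algebras, in {\it Developments and retrospectives in Lie theory}, Dev. Math. {\bf 38}, Springer, 2014.

\bibitem[Wa]{Wa} W. Wang, Rationality of Virasoro vertex operator algebras, {\it Internat. Math. Res. Notices} (1993), 197--211.

\end{thebibliography}

\end{document}
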